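\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\bU}{\bar U}
\newcommand{\tU}{\tilde U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\LX}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A Scalar Equation for the Entropy-Preserving Coupling\\
of Hierarchical Gas Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalised Riemann problem at a junction of gas pipes, each
described by the polytropic Euler equations, the isentropic Euler equations or
a low-velocity model. The pipes are coupled by mass conservation, a common
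total enthalpy and the mixing of the incoming entropies. {\sc Mindt},
{\sc Lang} and {\sc Domschke} [SIAM J.~Math.~Anal., 51:4754--4775, 2019] state
that this problem is well posed near every subsonic stationary state. We reduce
the coupling conditions to one scalar equation and obtain its derivative
$\Delta$ from a single identity shared by all three models. This gives a short
proof of existence, local uniqueness and Lipschitz dependence if $\Delta\ne0$,
and shows that the conclusion fails if $\Delta=0$. The latter case occurs,
already for three pipes. The original theorem is therefore false as stated, and
our proof covers exactly the stationary states at which it holds. The companion
theorem for compressors is proved without an additional assumption.
\end{abstract}

\section{Introduction}
In the simulation of large gas networks, it is economical to use the full Euler
equations only where the dynamics requires them and cheaper models elsewhere.
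Different models then meet at junctions, and one has to know whether the
conditions imposed there determine the flow. The usual test is the generalised
Riemann problem of {\sc Colombo} and {\sc Garavello} \cite{CoGa}, which
{\sc Colombo} and {\sc Mauri} \cite{CoMa} carried over to the $3\times3$ Euler
system.

For isothermal and isentropic flow, the work of {\sc Reigstad} and coauthors
\cite{Re,RFHY} singles out equality of the total enthalpy as a physically
consistent coupling. {\sc Lang} and {\sc Mindt} \cite{LM} completed it for the
polytropic equations by a mixing rule for the entropy. {\sc Mindt}, {\sc Lang}
and {\sc Domschke} \cite{MLD} extended these conditions to a hierarchy of three
models. Their main result, \cite[Theorem~4.1]{MLD}, asserts unique solvability
with Lipschitz estimates near every subsonic stationary state. Its proof
differentiates the explicit Lax curves of each model, assembles the Jacobian of
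all coupling conditions, orders the incoming pipes by entropy and examines a
family of $3\times3$ submatrices.

In this paper, we follow the gas through the junction instead. The common
enthalpy determines the incoming states, these determine the mixed entropy, and
enthalpy and entropy determine the outgoing states. Only the mass balance is
left, as one equation in one unknown. We need neither explicit Lax curves nor
the large Jacobian, and all combinations of models are treated at once. The
idea of regarding the mass balance as a function of a scalar coupling constant
is taken from \cite{Re,RFHY}; see also {\sc Holle}, {\sc Herty} and
{\sc Westdickenberg} \cite{HHW}. For the $2\times2$ systems analysed there, this
function is monotone. Our contribution is to include the entropy mix and to
compute the resulting derivative $\Delta$.

The computation shows that \cite[Theorem~4.1]{MLD} cannot be proved as stated.
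Its conclusion holds if and only if $\Delta\ne0$, and $\Delta$ can vanish. Our
counterexample uses only the polytropic model, so it also applies to
\cite[Theorem~2.1]{LM}. We are not aware of an earlier correction. The
condition $\Delta\ne0$ is generic, and it is automatic if there is only one
incoming pipe or no outgoing polytropic pipe. As in the proof given in
\cite{MLD}, uniqueness is meant locally, and the maximum-norm estimate with
respect to the pipe sections refers to the constant states of the solution. We
show that neither point can be strengthened.

Sections~\ref{sec:models} and~\ref{sec:coupling} fix the models and the coupling
conditions. Section~\ref{sec:riemann} contains the proof for junctions, the
counterexample and the proof for compressors. We comment on the Cauchy problem
in Sect.~\ref{sec:cauchy}.

\section{The Hierarchy of Gas Models}\label{sec:models}
Let $c_p>c_v>0$ be the specific heats and $\gamma=c_p/c_v$. Density $\rho>0$,
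velocity $u$ and pressure $p>0$ determine the mass flux, speed of sound,
temperature and specific entropy through
\[
q=\rho u,\qquad c^2=\frac{\gamma p}{\rho},\qquad c_pT=\frac{c^2}{\gamma-1},
\qquad s=c_v\ln\frac{p}{\rho^\gamma}+s_0 .
\]
The three models have the form $\partial_tU+\partial_xF(U)=0$. Their variables,
fluxes, total enthalpies $h$ and eigenvalues are
\[
\begin{array}{c|c|c|c|c}
 & U & F(U) & h & \text{eigenvalues}\\ \hline
\cM_1 & (\rho,q,E) & (q,\ \rho u^2+p,\ u(E+p)) & c_pT+u^2/2 & u-c,\ u,\ u+c\\
\cM_2 & (\rho,q) & (q,\ \rho u^2+p) & c_pT+u^2/2 & u-c,\ u+c\\
\cM_3 & (\rho,q) & (q,\ p) & c_pT & -c,\ c
\end{array}
\]
In the polytropic model $\cM_1$, we have $p=(\gamma-1)(E-\rho u^2/2)$. In
$\cM_2$ and $\cM_3$, we have $p=\kappa\rho^\gamma$ with a constant $\kappa>0$,
so that $s$ is constant. The field with eigenvalue $u$ is linearly degenerate,
and all others are genuinely nonlinear. We write $\lambda$ for the largest
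eigenvalue and call its family the \emph{fast} one. All states are subsonic with
nonzero flow, $0<|u|<c$. Hence $\lambda>0$ and no eigenvalue vanishes.

\section{Entropy-Preserving Coupling Conditions}\label{sec:coupling}
\subsection{Junctions}
Consider $N$ pipes, each parameterised by $x\ge0$ with the junction at $x=0$.
Pipe $j$ is described by a vector $\nu_j\in\R^3\setminus\{0\}$ and has the
section $a_j=\|\nu_j\|$. It carries one of the three models, with flux $F_j$
and, where applicable, its own constant $\kappa_j$. The set $\I_i$ of incoming
pipes ($u_j<0$) and the set $\I_o$ of outgoing pipes ($u_j>0$) are both assumed
nonempty. Let $\J\subseteq\I_o$ be the possibly empty set of outgoing pipes with
model $\cM_1$. The traces at $x=0^+$ have to satisfy
\begin{align}
\sum_{j=1}^N a_jq_j&=0, \tag{M}\label{M}\\
h_1=\dots&=h_N, \tag{H}\label{H}\\
s_j&=s^*:=\frac{\sum_{l\in\I_i}a_lq_ls_l}{\sum_{l\in\I_i}a_lq_l},
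\qquad j\in\J. \tag{S}\label{S}
\end{align}
These are the $N+|\J|$ equations $\Phi=0$ of \cite[Theorem~4.1]{MLD}. As there,
outgoing isentropic pipes contribute no entropy equation, and the $\kappa_j$ are
held fixed while the equations are solved. A constant state
$\bU=(\bU^{(1)},\dots,\bU^{(N)})$ that satisfies the coupling conditions is
called \emph{stationary}. Norms of $N$-tuples are sums of the norms of their
components.

\subsection{Compressors}
A compressor joins an incoming pipe $1$ to an outgoing pipe $2$ of the same
section. With $k=(\gamma-1)/\gamma$ and
$H=c_pT_1\big((p_2/p_1)^k-1\big)$, the conditions of \cite{MLD} are
\begin{equation}\label{comp}
q_1+q_2=0,\qquad s_1=s_2,\qquad
\text{and either}\quad H=H^*\quad\text{or}\quad C_p\,q_2H=P^*.
\end{equation}
Here $H^*$, $P^*$ and $C_p$ are positive constants. Again, the entropy equation
is imposed only if pipe $2$ carries $\cM_1$.

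\section{Generalised Riemann Problems}\label{sec:riemann}
\subsection{Solvability at Junctions}
\begin{definition}
Let constant initial data $\tU=(\tU^{(1)},\dots,\tU^{(N)})$ be given. A
$\Phi$-solution is a self-similar function $U(x,t)$, $x,t>0$, whose trace
$U_*=U(0^+,t)$ satisfies the coupling conditions, and whose $j$-th component is
the restriction to $x>0$ of the Lax solution for the flux $F_j$ with left state
$U_*^{(j)}$ and right state $\tU^{(j)}$.
\end{definition}

\noindent{\bf Lax curves.}
We use only the classical local theory of a single system
\cite[Chapt.~5]{Br}. Two states close to a given one are joined by a unique
sequence of small waves, one of each family, with speeds close to the
corresponding eigenvalues. The states joined to a given state by one wave form
a curve tangent to the corresponding eigenvector. Its shock and rarefaction
branches have second-order contact, and it is $C^2$ jointly in the wave strength
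and the given state.

For states near $\bU^{(j)}$, the left state is thus the trace at $0^+$ precisely
when all waves of negative speed are absent. This leaves the fast wave and, for
$j\in\J$, a contact discontinuity, across which $p$ and $u$ are constant. Let
$\LX_f(\sigma,V)$ and $\LX_c(\tau,V)$ be the left states of these waves with
right state $V$, the strengths $\sigma,\tau$ being the density differences. The
admissible traces are
\begin{equation}\label{traces}
U_*^{(j)}=\LX_f(\sigma_j,\tU^{(j)}),\quad j\notin\J,\qquad
U_*^{(j)}=\LX_c\big(\tau_j,\LX_f(\sigma_j,\tU^{(j)})\big),\quad j\in\J.
\end{equation}

\noindent{\bf The solvability condition.}
At a stationary state $\bU$, set
\[
\alpha_j=\frac{\rho_j}{c_j},\qquad \beta_j=\alpha_jT_j+\frac{q_j}{c_p},\qquad
Q=\sum_{j\in\I_i}a_j|q_j|>0,\qquad B=\sum_{j\in\J}a_j\beta_j\ge0,
\]
and
\begin{equation}\label{Delta}
\Delta=\sum_{j=1}^Na_j\alpha_j+\frac BQ\sum_{j\in\I_i}a_j\alpha_j\,(s_j-s^*).
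\end{equation}

\begin{theorem}\label{th:main}
Let $\bU$ be a subsonic stationary state for the pipes $\nu$, with
$0<|\I_i|<N$.

\smallskip\noindent
{\rm(i)} If $\Delta\ne0$, there are $\delta,K>0$ and a neighbourhood $\cV$ of
$\bU$ with the following property. For all data $\tU$ and pipes $\hat\nu$ with
$\|\tU-\bU\|<\delta$ and $\|\hat\nu-\nu\|<\delta$, there is exactly one
$\Phi$-solution $\cR_{\hat\nu}(\tU)$ with trace in $\cV$. We have
$\cR_\nu(\bU)=\bU$ and
\begin{equation}\label{lip1}
\|\cR_\nu(\tU)-\bU\|_{{\bf L}^\infty}\le K\,\|\tU-\bU\|,
\end{equation}
and no other $\Phi$-solution for $\tU$ and $\nu$ satisfies this bound. The
vector $Z_{\hat\nu}(\tU)$ of the constant states of $\cR_{\hat\nu}(\tU)$ is a
$C^2$ function of $(\tU,\hat\nu)$, and for all $t>0$,
\begin{equation}\label{lip2}
\|Z_{\hat\nu}(\tU)-Z_\nu(\tU)\|
+\frac1t\,\big\|\big(\cR_{\hat\nu}(\tU)-\cR_\nu(\tU)\big)(\cdot,t)\big\|_{{\bf L}^1}
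\le K\,\|\hat\nu-\nu\|.
\end{equation}

\smallskip\noindent
{\rm(ii)} If $\Delta=0$, then for all $\delta,K>0$ there are data with
$\|\tU-\bU\|<\delta$ for which no $\Phi$-solution satisfies the bound
\eqref{lip1}.
\end{theorem}

\begin{proof}
\emph{One pipe.} We differentiate \eqref{traces} at $\tU=\bU$ and zero strength,
omitting the index $j$. Along the fast eigenvector, $ds=0$, and
$dq=\lambda\,d\rho$ because $q$ is the first component of the flux. Hence
$c_p\,dT=c^2d\rho/\rho$, and $du=c\,d\rho/\rho$ in $\cM_1$ and $\cM_2$. Along
the contact curve, $dp=du=0$. In every model, this gives
\[
\begin{array}{llll}
\text{fast wave:}& ds=0,& dh=\lambda c\,d\rho/\rho,& dq=\lambda\,d\rho,\\[1mm]
\text{contact:}& ds=-c_p\,d\rho/\rho,\quad& dh=T\,ds,& dq=-q\,ds/c_p .
\end{array}
\]
Thus $\partial_\sigma h\ne0$, $\partial_\sigma s=0$ and $\partial_\tau s\ne0$.
By the inverse function theorem, with $\tU$ as a parameter, we may replace the
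coordinate $\sigma$ by $h$ for $j\notin\J$, and $(\sigma,\tau)$ by $(h,s)$ for
$j\in\J$. Moreover, both rows satisfy
\begin{equation}\label{key}
dq=\alpha\,dh-\beta\,ds .
\end{equation}

\emph{The junction.} Prescribe the common enthalpy $h$ in \eqref{H}, close to
its stationary value $\bar h$. It determines the traces for $j\notin\J$. These
include all incoming traces, which determine $s^*$. By \eqref{S}, the pair
$(h,s^*)$ determines the traces for $j\in\J$. Therefore the $\Phi$-solutions
with trace near $\bU$ correspond one-to-one to the zeros near $\bar h$ of the
scalar $C^2$ function
\[
M(h;\tU,\hat\nu)=\sum_{j=1}^N\|\hat\nu_j\|\,q_j .
\]
At $(\bar h;\bU,\nu)$ we have $M=0$, and the incoming pipes satisfy
$\partial_hs_j=0$ and $\partial_hq_j=\alpha_j$. The quotient rule in \eqref{S},
followed by \eqref{key}, yields
\begin{equation}\label{Mprime}
\partial_hs^*=-\frac1Q\sum_{j\in\I_i}a_j\alpha_j(s_j-s^*),\qquad
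\partial_hM=\sum_{j=1}^Na_j\alpha_j-B\,\partial_hs^*=\Delta .
\end{equation}

\emph{Proof of} (i). By the implicit function theorem, $M$ has exactly one zero
near $\bar h$, and this zero is $C^2$ in $(\tU,\hat\nu)$. So are the wave
strengths and the constant states, which bounds the first term in \eqref{lip2}.
The strengths vanish at $(\bU,\nu)$, and every value taken in pipe $j$ differs
from $\tU^{(j)}$ by at most a constant times the strengths. This gives
\eqref{lip1}. For small $\delta$, that bound forces the trace into $\cV$, so no
other solution satisfies it.

For the second term in \eqref{lip2}, view the two solutions as functions of
$\xi=x/t$. The edges of the waves are Lipschitz in the strengths, and the
profile inside a fast rarefaction depends only on $\tU^{(j)}$. Hence the
solutions differ by $O(\|\hat\nu-\nu\|)$ outside $\xi$-intervals of total length
$O(\|\hat\nu-\nu\|)$. They are uniformly bounded and agree beyond a fixed value
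of $\xi$, so the estimate follows.

\emph{Proof of} (ii). Choose $l\in\I_o$. Let $\tU_\eps$ arise from $\bU$ by
adding $\eps$ to $u_l$ while keeping $h_l$, $s_l$ and all other pipes fixed. At
$\eps=0$, the derivative $dq_l/d\eps$ equals $\rho_l(1-u_l^2/c_l^2)$ in
$\cM_1,\cM_2$ and $\rho_l$ in $\cM_3$, so $b:=a_l\,dq_l/d\eps>0$. For $h=\bar h$
the traces are the data $\tU_\eps$ themselves. Since $\Delta=0$, we obtain
\begin{equation}\label{Meps}
M(h;\tU_\eps,\nu)=b\,\eps+O\big(\eps^2+|h-\bar h|^2\big).
\end{equation}
For small $\eps\ne0$, a $\Phi$-solution satisfying \eqref{lip1} would give a
zero with $h-\bar h=O(\eps)$, which is impossible.
\end{proof}

\begin{remark}
The estimate with respect to $\nu$ is written in \cite{MLD} with a norm
${\bf L}^\infty(\Omega)$, where $\Omega$ is the state space. It holds for the
constant states, by \eqref{lip2}, but not for the supremum over $(x,t)$. To see
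this, let $\Delta\ne0$ and change $\bU$ in one incoming pipe $j$, taking for
$\tU^{(j)}$ the right state of a weak fast shock with left state $\bU^{(j)}$.
Then $\cR_\nu(\tU)$ has the trace $\bU$. For $l\in\I_o$ we have
$\partial_{a_l}M=q_l\ne0$. An arbitrarily small change of $a_l$ therefore
changes $h$, hence the strength of the shock and, by genuine nonlinearity, its
speed. Between the two shock positions, the solutions differ by almost the full
jump.
\end{remark}

\subsection{Regular and Singular Junctions}
We now decide when $\Delta$ can vanish. For given models and flow directions, a
\emph{configuration} consists of the sections, the constants $\kappa_j$ and a
stationary state.

\begin{proposition}\label{prop}
{\rm(a)} If $B(s^*-s_j)\le Q$ for all $j\in\I_i$, then $\Delta>0$. This covers
$\J=\emptyset$ and equal incoming entropies, in particular $|\I_i|=1$.

\noindent{\rm(b)} The configurations with $\Delta\ne0$ are open and dense among
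all configurations.

\noindent{\rm(c)} If $\J\ne\emptyset$ and $|\I_i|\ge2$, then for every
$\gamma>1$ there is a configuration with $\Delta=0$.
\end{proposition}

\begin{proof}
In (a), each incoming pipe contributes
$a_j\alpha_j\big(1+B(s_j-s^*)/Q\big)\ge0$ to \eqref{Delta}, and each outgoing
pipe contributes $a_j\alpha_j>0$.

For (b) and (c), describe a configuration by $h$, the velocities $u_j$, the
entropies $s_j$ and the mass flows $m_j=a_jq_j$. Indeed, $h$ and $u_j$ give
$c_j$, then $s_j$ gives $\rho_j$ and $\kappa_j$, and $m_j$ gives $a_j$. In these
variables, $Q$ and
\begin{equation}\label{coeff}
a_j\alpha_j=\frac{m_j}{u_jc_j},\qquad
a_j\beta_j=\frac{m_j}{c_p}\left(1+\frac{c_j}{(\gamma-1)u_j}\right)
\end{equation}
do not depend on the entropies. Multiplying all differences $s_j-s^*$,
$j\in\I_i$, by $\eta\in\R$ preserves $s^*$ and the coupling conditions. Along
this family, $\Delta$ is affine in $\eta$ and positive at $\eta=0$. It has at
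most one zero, which proves density. Openness follows from continuity.

For (c), take two incoming pipes $1,2$ with $m_1=m_2=-1$ and
$u_1c_1\ne u_2c_2$. Set $s_1=s^*-c_p\eta$, $s_2=s^*+c_p\eta$ and $s_j=s^*$
otherwise, and choose the remaining mass flows to satisfy \eqref{M}. The slope
of $\Delta$ in $\eta$ is $c_pB(a_2\alpha_2-a_1\alpha_1)/Q\ne0$, so $\Delta$ has
a zero.
\end{proof}

Part (c) and Theorem~\ref{th:main}(ii) disprove \cite[Theorem~4.1]{MLD} and
\cite[Theorem~2.1]{LM} as stated. Both proofs assert that the Jacobian of $\Phi$
is regular as soon as certain $3\times3$ submatrices are. These submatrices
involve only the incoming pipe of largest entropy. They miss the pipes with
$s_j<s^*$, which supply the negative terms in \eqref{Delta}.

\medskip
\noindent{\bf An explicit example.}
We show that local existence and uniqueness themselves can fail. Take
$\gamma=3$ and three pipes with model $\cM_1$. Up to an additive constant,
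$s/c_p$ equals $\theta=\frac23\ln(c/\rho)$. Let $p_j=\rho_jc_j^2/3$ and
\[
\begin{array}{c|cccc|cc}
j& c_j& u_j& \rho_j& a_j& \theta_j& m_j\\ \hline
1& 8& -1& 8e^{3\eta/2}& e^{-3\eta/2}/8& -\eta& -1\\
2& 7& -4& 7e^{-3\eta/2}& e^{3\eta/2}/28& \eta& -1\\
3& 8& 1& 8& 1/4& 0& 2
\end{array}
\]
This state is subsonic and stationary with $\bar h=65/2$. By \eqref{coeff},
$c_pB/Q=5$ and
\[
\Delta=\frac18+\frac1{28}+\frac14+5\eta\left(\frac1{28}-\frac18\right)
=\frac{23-25\eta}{56}.
\]

Put $h=\bar h+56r$. To expand $M(h;\bU,\nu)$ to second order, we may replace the
fast Lax curves by the integral curves of the eigenvector. Along these, $\theta$
and $c-u$ are constant, so $q=e^{-3\theta/2}\big(h-(c-u)^2/2\big)$ is affine in
$h$. We get
\[
a_1q_1=-1+7r,\qquad a_2q_2=-1+2r,\qquad \theta^*=\frac{5\eta r}{2-9r}.
\]
In pipe $3$, we have $\rho=c=u+7$ to the right of the contact. With
$X=e^{\theta^*}$, the trace has $\rho=(u+7)/X$ and $c^2=(u+7)^2X$. Hence
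\[
(u+7)^2X+u^2=65+112r,\qquad M=\frac{u(u+7)}{4X}-2+9r,
\]
and these combine to
\[
4XM=92r-(X-1)\left(\tfrac12(u+7)^2+8-36r\right).
\]
For $\eta=23/25$, we have $X-1=\frac{23}{10}r+\frac{2599}{200}r^2+O(r^3)$ and
$u=1-\frac{88}{45}r+O(r^2)$. The last bracket is $40-\frac{2324}{45}r+O(r^2)$.
With the data $\tU_\eps$ of \eqref{Meps}, Taylor's formula now gives
\[
M(\bar h+56r;\tU_\eps,\nu)=b\,\eps-\frac{90229}{900}\,r^2+o(|\eps|+r^2).
\]
For small $\eps<0$, there is no $\Phi$-solution with trace near $\bU$. For small
$\eps>0$, there are two, at a distance of order $\sqrt\eps$ from $\bU$.

Finally, let $\eta$ be close to $23/25$ but different from it. Then
$r\mapsto M(\bar h+56r;\bU,\nu)$ is uniformly concave on a fixed interval around
$0$ and vanishes at $0$ with the small nonzero slope $23-25\eta$. It has a
second zero nearby. So $\bU$ itself admits a second subsonic $\Phi$-solution
with the same flow directions, although $\Delta\ne0$. The neighbourhood $\cV$
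cannot be omitted from Theorem~\ref{th:main}(i).

\subsection{Solvability at Compressors}
No streams are mixed in a compressor, and \cite[Theorem~4.2]{MLD} needs no
further assumption.

\begin{theorem}\label{th:comp}
Let $\bU$ be a subsonic state with $\bar u_1<0<\bar u_2$ that satisfies
\eqref{comp}, for any choice of the two models. Then there are $\delta,K>0$ and
a neighbourhood $\cV$ of $\bU$ such that all data with $\|\tU-\bU\|<\delta$
admit exactly one $\Phi$-solution with trace in $\cV$. It satisfies
\eqref{lip1}.
\end{theorem}

\begin{proof}
Inserting \eqref{traces} into \eqref{comp} gives a square system for the wave
strengths. Consider a variation in the kernel of its Jacobian at $\bU$. We have
$ds_1=0$, and $ds_2=0$ either by the entropy equation or by the model. So the
variation has no contact component, and $dp_j=c_j^2\,dq_j/\lambda_j$, where
$\lambda_j>0$ is the fast eigenvalue in pipe $j$. Since $Tp^{-k}$ depends only
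on $s$, we can write $H=g(s_1)(p_2^k-p_1^k)$ with $g>0$. Using $dq_1=-dq_2$, we
find
\[
dH=k\,g(s_1)\left(\frac{p_1^{k-1}c_1^2}{\lambda_1}
+\frac{p_2^{k-1}c_2^2}{\lambda_2}\right)dq_2 .
\]
As $q_2,H>0$, both $dH$ and $d(q_2H)$ are positive multiples of $dq_2$. Either
version of \eqref{comp} thus forces $dq_1=dq_2=0$, and the variation vanishes.
The implicit function theorem applies, and \eqref{lip1} follows as in
Theorem~\ref{th:main}.
\end{proof}

\section{Consequences for the Cauchy Problem}\label{sec:cauchy}
The elimination leading to \eqref{Mprime} also applies to the linearised
coupling conditions. A variation of the wave strengths that respects \eqref{H}
and \eqref{S} is determined by $dh$, and \eqref{M} becomes $\Delta\,dh=0$. Thus
$\Delta\ne0$ says exactly that $D\Phi(\bU)$ is invertible on the span of the
eigenvectors with positive speed. This is the transversality condition under
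which junction and boundary value problems with small total variation are
usually studied \cite{CoGu,CHS}.

The front tracking results \cite[Theorems~5.1 and~5.2]{MLD} rely on the Riemann
solver at the junction and on its Lipschitz bound. We do not reprove them here.
For junctions, their proofs require the additional hypothesis $\Delta\ne0$,
which can be checked from \eqref{Delta} or Proposition~\ref{prop}(a). For
compressors, Theorem~\ref{th:comp} supplies the solver under the original
assumptions.

\end{document}
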